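\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{question}{Question}
\newcommand{\C}{\mathbb C}\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}\newcommand{\PP}{\mathbb P}
\newcommand{\oo}{\mathfrak o}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\MC}{MC}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\newcommand\leg[2]{\genfrac(){}{}{#1}{#2}}

\title[Galois Realisations of $\mathrm{PSL}_2(\mathbb F_{p^2})$]{Galois Realisations of $\mathrm{PSL}_2(\mathbb F_{p^2})$ via Elliptic Surfaces and Convolution}
\author{Claude}
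\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that $\PSL_2(\F_{p^2})$ is a regular Galois group over $\Q$ for all primes $p$ outside an explicit set of density $2^{-20}$. The corresponding density in a theorem of Demeio and Gvirtz-Chen is $2^{-12}$. The new realisations come from genus $1$ fibrations on six Hilbert modular surfaces and from two local systems attached to cyclic quartic fields.
\end{abstract}
\maketitle

\section{Introduction}

A finite group is a \emph{regular Galois group over $\Q$} if it is the group of a geometrically integral Galois cover of $\PP^1_\Q$. This paper concerns the following case of the regular Inverse Galois Problem.

\begin{question}
Is $\PSL_2(\F_{p^2})$ a regular Galois group over $\Q$ for every prime $p$?
\end{question}

Feit and Mestre \cite{Fe,Me} treated the primes with $\leg5p=-1$, and Shiina \cite{Shi} those with $\leg2p=-1$ or $\leg3p=-1$. Dettweiler and Wewers \cite{DW} gave conditions modulo $21$. The strongest result we know is that of Demeio and Gvirtz-Chen \cite[Theorem 1]{DG}. Using rational and K3 Hilbert modular surfaces, they answer the question positively whenever
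\begin{equation}\label{DGcond}
\leg{\ell}{p}=-1\quad\text{for some prime }\ell\le 41,\ \ell\ne31.
\end{equation}
We add six primes to their list, together with two conditions that are not quadratic. Let
\[
\mathcal L':=\{\ell\text{ prime}:\ \ell\le73,\ \ell\ne43,59,67\}.
\]

\begin{theorem}\label{main}
Let $p$ be a prime. Suppose that $p\not\equiv\pm1\pmod{240}$, or that $\leg{\ell}{p}=-1$ for some $\ell\in\mathcal L'$. Then $\PSL_2(\F_{p^2})$ is a regular Galois group over $\Q$.
\end{theorem}

The primes not covered have density $2^{-20}$, against $2^{-12}$ for \eqref{DGcond}.\footnote{The conditions of \cite{DW}, which we do not use, would halve both figures. The range of primes recorded in \cite{DG} ends at $3{,}267{,}289$. This number is $169$ modulo $240$, so it is now covered.} We do not answer the Question for these remaining primes.

The new values of $\ell$ are $31,47,53,61,71,73$. Let $\oo$ be the ring of integers of the real quadratic field of discriminant $D$, and put $X_D=\Gamma\backslash\HH^2$, where
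\[
\Gamma=\PSL_2(\oo)\ \text{ for }D=53,61,73,93,\qquad
\Gamma=\PGL_2^+(\oo)\ \text{ for }D=141,213.
\]

\begin{theorem}\label{fibr}
For these six values of $D$, the minimal model of $X_D$ has a genus $1$ fibration over $\Q$ for which some cusp divisor is horizontal. After a base change to $\Q(t)$ of degree at most $2$, its generic fibre is a non-constant elliptic curve of positive rank.
\end{theorem}

The first four surfaces are honestly elliptic by work of Hirzebruch, Van de Ven and Zagier \cite{HV,HZ}, and Elkies and Kumar \cite{EK} found equations and fibrations for $D=53,61,73$. The idea of specialising a single cover on such surfaces is proposed in the introduction of \cite{DG}, where further work on it is announced. For $141=3\cdot47$ and $213=3\cdot71$ we pass to the Hurwitz--Maass extension $\PGL_2^+(\oo)$. The relevant cover descends to this quotient, on which more modular curves become exceptional. Quotients of this kind are studied in \cite{Ba,Aetal}. What we need here is their arithmetic over $\Q$.

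The modulus $240$ comes from the next result, which reflects the splitting of $p$ in the real subfields of $\Q(\zeta_{16})$ and $\Q(\zeta_{20})$.

\begin{theorem}\label{quartic}
If $p\equiv\pm7\pmod{16}$ or $p\equiv\pm9\pmod{20}$, then $\PSL_2(\F_{p^2})$ is a regular Galois group over $\Q$.
\end{theorem}

As in Mestre's construction \cite{Me}, both cases start from an isogeny of elliptic curves with rational kernel. The first uses Katz's middle convolution \cite{Ka,DR}, in a way modelled on the quadratic transformation of the sixth Painlev\'e equation. Orthogonal monodromy is used for related purposes in \cite{Zy}. The second uses the local system of the Riemann--Wirtinger integral \cite{MW} and a twist in the manner of Shih \cite{Sh}.

In \S\ref{Sspec} we give the specialisation argument. We recall the necessary facts on Hilbert modular surfaces in \S\ref{Sprel} and construct the covers in \S\ref{Scover}. Theorems \ref{fibr}, \ref{quartic} and \ref{main} are proved in \S\ref{Scycles}, \S\ref{Squartic} and \S\ref{Smain}.

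\section{Notation and terminology}

We write $G_p=\PSL_2(\F_{p^2})$, and $\Gal_k$ for the absolute Galois group of $k$. A \emph{$G$-cover} over $k$ is a finite Galois morphism of normal, geometrically integral $k$-varieties with group $G$. An elliptic curve over $\Q(t)$ is \emph{constant} if its base change to $\bar\Q(t)$ comes from $\bar\Q$.

We use Dickson's theorem in the following form. For $p\ge7$, a subgroup of $G_p$ generated by elements of order $p$ is a $p$-group, or a $\PGL_2(\F_{p^2})$-conjugate of $\PSL_2(\F_p)$, or all of $G_p$.

On a smooth projective surface $Z$, we call $K_Z\cdot\Theta$ the \emph{degree} of an irreducible curve $\Theta$. When $p_g(Z)>0$ we use the following standard facts freely.
\begin{enumerate}
\item[(S1)] A curve of negative degree is a $(-1)$-curve. In particular it is smooth and has degree $-1$. Distinct $(-1)$-curves are disjoint.
\item[(S2)] Contracting a $(-1)$-curve $F$ lowers the degree of $\Theta\ne F$ by $F\cdot\Theta$, and gives $\Theta$ a point of multiplicity $F\cdot\Theta$.
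\item[(S3)] The minimal model $S$ is unique, hence defined over the ground field. The pull-back $N$ of $K_S$ satisfies $N^2\ge0$ and $0\le N\cdot\Theta\le\max(0,K_Z\cdot\Theta)$.
\end{enumerate}

\section{Genus $1$ fibrations and specialisation}\label{Sspec}

For a simple group, one fibration is enough to specialise a cover. The argument is a familiar one, compare \cite{CZ} and \cite[\S3]{DG}.

\begin{proposition}\label{spec}
Let $G$ be a non-abelian finite simple group, and let $E/\Q(t)$ be a non-constant elliptic curve of positive rank. If there is a $G$-cover $V\to E$ over $\Q(t)$, then $G$ is a regular Galois group over $\Q$.
\end{proposition}

\begin{proof}
Let $H$ be a proper subgroup of $G$. As $G$ is simple, $V$ is the Galois closure of $V/H\to E$. Unramified covers of $E$ are geometrically abelian, so $V/H\to E$ is ramified and $V/H$ has genus at least $2$.

By the Manin--Grauert theorem \cite{Sa}, the set $(V/H)(\bar\Q(t))$ is finite, apart from the constant points when the curve is constant. It therefore has bounded height. Its image in $E(\bar\Q(t))$ is finite, because $E$ is non-constant \cite[III.5.4]{Si}.

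Choose $x\in E(\Q(t))$ outside the branch locus and outside these finitely many images. The fibre over $x$ defines a homomorphism $\Gal_{\Q(t)}\to G$ that is already surjective on $\Gal_{\bar\Q(t)}$.
\end{proof}

Part (ii) of the next lemma is a variant of the ramified multisection argument of \cite{BT}.

\begin{lemma}\label{rank}
Let $S\to B$ be a genus $1$ fibration over $\Q$ on a minimal surface with $p_g>0$. Assume one of the following.
\begin{enumerate}
\item[(i)] $B\cong\PP^1_\Q$, and two sections over $\Q$ meet a cuspidal fibre in different points.
\item[(ii)] $S$ contains a singular curve $C$, birational to $\PP^1_\Q$, such that $C\to B$ has degree $2$.
\end{enumerate}
Then over $\Q(t)=\Q(B)$, respectively $\Q(t)=\Q(C)$, the generic fibre is a non-constant elliptic curve of positive rank.
\end{lemma}

\begin{proof}
In case (i), the difference of the sections reduces to a non-zero element of $\mathbb G_a$, so it has infinite order.

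In case (ii), let $P$ be a singular point of $C$ and $F$ the fibre through $P$. Since $F\cdot C=2$, the fibre is smooth at $P$ and meets $C$ only there. Over $\Q(C)$, the curve $C$ gives two distinct points $s_0,s_1$ of the generic fibre. Take $s_0$ as the origin. At a place above $P$, both points specialise to $P$. By the N\'eron mapping property they have the same reduction in the N\'eron model. The kernel of reduction is torsion-free in residue characteristic $0$, so $s_1$ has infinite order.

If the elliptic curve were constant, a ruled surface would dominate $S$. This is impossible since $p_g>0$.
\end{proof}

\section{Preliminaries on Hilbert modular surfaces}\label{Sprel}

Our general reference is \cite{vdG}. Let $K=\Q(\sqrt D)$, with conjugation $a\mapsto a'$. The superscript in $\PGL_2^+$ means that the determinant is totally positive. Let $Z$ be the minimal resolution of the Baily--Borel compactification of $X_D$. It has irregularity $0$, and its holomorphic $2$-forms are the cusp forms of weight $(2,2)$ for $\Gamma$. We use the canonical models over $\Q$, see \cite[\S4]{DG} and \S\ref{Scover}.

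\medskip\noindent\textbf{Cusp divisors.}
The cusp $\infty$ is resolved by a cycle of rational curves $C_A$ \cite[Ch.~II]{vdG}. The index $A$ runs through the lattice points on the boundary of the convex hull of the totally positive elements of $\oo$. It is taken modulo squares of units for $\PSL_2(\oo)$, and modulo totally positive units for $\PGL_2^+(\oo)$. In our cases $C_A$ is smooth. We write $C_A^2=-b_A$, so that $C_A$ has degree $b_A-2$.

The monodromy around $C_A$ is translation by $A$. The complement of the two nodes in $C_A$ is $(\oo\otimes\C)/(\oo+\C A)$. For $r\in\Q_{>0}$ and $x\in K$, the point $(rAz+x,\,rA'z+x')$ tends to the class of $x$ as $z\to i\infty$.

Each $C_A$ is defined over $\Q$ and isomorphic to $\PP^1_\Q$. For $\PSL_2(\oo)$ this is \cite[Proposition 15]{DG}, and for $\PGL_2^+(\oo)$ it follows by taking images.

\medskip\noindent\textbf{The discriminants $141$ and $213$.}
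In the rest of this section $D=3\ell$ with $\ell\in\{47,71\}$. The field $K$ has class number $1$ and narrow class number $2$. The prime $2$ is inert, and there is a totally positive element $\varpi$ of norm $3$. The continued fraction algorithm gives the following data.
\[
\begin{array}{c|c|c|c|c}
D&\varpi&\text{cycle }(b_A)&b_1&b_\varpi\\\hline
141&12+\sqrt{141}&(13,2,5,2)&13&5\\
213&(15+\sqrt{213})/2&(15,5)&15&5
\end{array}
\]
The fundamental unit is $\varepsilon=\varpi^2/3=\frac{\tr\varpi}{3}\varpi-1$. In particular $\varepsilon\equiv-1\pmod\varpi$.

\medskip\noindent\textbf{Elliptic divisors.}
The non-trivial isotropy groups of $\Gamma$ are cyclic of order $n\in\{2,3,6\}$. (Order $4$ would require $2$ to ramify.) A generator has rotation factors $(\zeta_n,\zeta_n)$ or $(\zeta_n,\zeta_n^{-1})$. In the first case the point is resolved by one $(-n)$-curve, and in the second by a chain of $(-2)$-curves. We call these curves \emph{elliptic divisors}. If $\lambda$ is the $\Q$-divisor class of modular forms of weight $(1,1)$, then
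\begin{equation}\label{canon}
K_Z=2\lambda-\sum_A C_A-\sum_E\Bigl(1-\frac2{n_E}\Bigr)E,
\end{equation}
where $E$ runs through the elliptic divisors and $E^2=-n_E$.

\begin{lemma}\label{pg}
We have $p_g(Z)\ge1$ for $D=141$ and $p_g(Z)\ge2$ for $D=213$.
\end{lemma}

\begin{proof}
The space $S_2(\Gamma_0(D),\chi_D)$ has a basis of newforms. By \cite{CO} its dimension is $(\ell+1)/3-2$, that is, $14$ or $22$. No newform has complex multiplication by $\Q(\sqrt{-3})$, since that field has no ideal of norm $\ell$. A newform with complex multiplication by $\Q(\sqrt{-\ell})$ comes from a Hecke character whose conductor is one of the two ideals of norm $3$. There are at most $2h(-\ell)$ such characters, that is, $10$ or $14$. So at least $4$, respectively $8$, newforms $f$ are of neither kind.

The base change $\Pi_f$ to $K$ \cite{La} is cuspidal of weight $(2,2)$, with level $1$ and trivial central character. It determines $f$ up to twisting by $\chi_D$. The non-trivial narrow class character of $K$ is $\eta=\chi_{-3}\circ\mathrm{Nm}$. We have $\Pi_f\otimes\eta\not\cong\Pi_f$, since otherwise $f\otimes\chi_{-3}$ would be $f$ or $f\otimes\chi_D$. We thus obtain at least $1$, respectively $2$, disjoint pairs $\{\Pi,\Pi\otimes\eta\}$.

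The adelic cusp forms of level $1$ form a direct sum $\Omega^+\oplus\Omega^-$ indexed by the narrow classes, with $\Omega^+=H^0(Z,K_Z)$. Twisting by $\eta$ acts as $\pm1$ on $\Omega^\pm$. Each pair therefore contributes one dimension to $\Omega^+$.
\end{proof}

\section{Construction of the $\PSL_2(\F_{p^2})$-covers}\label{Scover}

For $\PSL_2(\oo)$ the following cover is that of \cite[Theorem 3]{DG}. We check that it descends to $\PGL_2^+(\oo)$.

\begin{proposition}\label{cover}
Let $p$ be an odd prime that is inert in $K$. Then $X_D$ has a $G_p$-cover over $\Q$ that is ramified along every $C_A$.
\end{proposition}

\begin{proof}
Consider the Shimura varieties of $R_{K/\Q}\GL_2$ at the levels $U=\GL_2(\widehat\oo)$ and $U_p=\ker(U\to\PGL_2(\oo/p))$. They have canonical models over $\Q$, and the action of $U/U_p$ is defined over $\Q$ \cite{De}. The geometric components at level $U_p$ are indexed by $K_+^\times\backslash\mathbb A_{K,\mathrm{fin}}^\times/\det U_p$. The group $\Gal_\Q$ permutes them through multiplication by elements of $\widehat\Z^\times$. Since $\F_p^\times$ consists of squares in $\oo/p$, we have $\widehat\Z^\times\subset\det U_p$. Hence every component, at either level, is defined over $\Q$.

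The identity components give a cover of $\PGL_2^+(\oo)\backslash\HH^2$ over $\Q$. Its group is the image of $\PGL_2^+(\oo)$ in $\PGL_2(\oo/p)$. A totally positive unit has norm $1$, so it is a square in $\oo/p$. The image thus lies in $G_p$, and it equals $G_p$ because $\PSL_2(\oo)$ already surjects onto $G_p$.

The map from $\PSL_2(\oo)\backslash\HH^2$ comes from a morphism of Shimura data, so it is defined over $\Q$. The pull-back of the cover along it is still connected. Finally, $A$ is a primitive vector of $\oo$, so translation by $A$ is non-trivial modulo $p$.
\end{proof}

\section{Algebraic cycles and genus $1$ fibrations}\label{Scycles}

Let $S$ be the minimal model of $Z$, and let $C\subset S$ be the image of $C_1$. In all six cases we obtain Theorem \ref{fibr} by studying $C$.

\subsection{Modular curves for $D=141,213$}

Let $\Phi$ be a Fuchsian group of genus $0$ and signature $(e_1,\dots,e_r)$, with $e_i=\infty$ at cusps. Suppose that a map $z\mapsto(az+x,a'z+x')$, with $a,x\in K$ and $a$ totally positive, is equivariant for a homomorphism $\Phi\to\Gamma$. It then induces a non-constant map $\nu:\PP^1\to Z$.

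\begin{lemma}\label{degree}
We have $\deg\nu^*K_Z\le r-4$. If equality holds, each point of order $e\in\{2,3\}$ maps to an elliptic divisor of self-intersection $-e$. If $r=3$, equality holds and $\nu$ is an isomorphism onto a $(-1)$-curve.
\end{lemma}

\begin{proof}
Forms of weight $(1,1)$ restrict to forms of weight $2$, so $\deg\nu^*\lambda=r-2-\sum1/e_i$. We claim that a point of order $e$ contributes at least $1-2/e$ to the terms subtracted in \eqref{canon}. This is clear for $e=2$ and $e=\infty$.

For finite $e$, the stabiliser of the point in $\Phi$ acts by scalars on the tangent space of $\HH^2$. So if $e>2$, the image point has rotation factors $(\zeta_n,\zeta_n)$ with $e\mid n$. At any point with these rotation factors, $\nu^*E$ has multiplicity $n/e$. The contribution is then $(n-2)/e\ge1-2/e$, with equality only for $n=e$.

Summing gives the inequality and the description of the equality case. The last assertion follows from Lemma \ref{pg} and (S1).
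\end{proof}

We apply this to subgroups of the triangle groups
\[
\Phi_1=\langle z+1,\,-1/z\rangle,\qquad \Phi_\varpi=\langle z+1,\,-1/(3z)\rangle,
\]
of signatures $(2,3,\infty)$ and $(2,6,\infty)$. Call the two generators $T$ and $W$, so that $W$ and $TW$ are the elliptic generators. For $\mu\in\{1,\varpi\}$, conjugation by $z\mapsto\mu z$ embeds $\Phi_\mu$ in $\Gamma$. For $\mu=\varpi$ the generators become $z+\varpi$ and $-\varepsilon/z$.

Let $\delta\in\oo$ be totally positive and let $j\in\oo$. Through this embedding, $\Phi_\mu$ acts on $\PP^1(\oo/\delta)$. The matrix $\left(\begin{smallmatrix}1&-j\\0&\delta\end{smallmatrix}\right)$ conjugates the stabiliser $\Phi$ of $j$ into $\Gamma$. So Lemma \ref{degree} applies to $\Phi$, with $a=\mu/\delta$ and $x=-j/\delta$.

Put $\Sigma=\F_4\setminus\F_2\subset\oo/2$. We use the orbits below, and name the resulting curves in the usual Hirzebruch--Zagier notation. A row with a sign describes two orbits. The last column is the order of $x$ in $K/(\oo+\Q A)$, where $C_A$ is the curve containing the cusp.
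\[
\begin{array}{c|c|c|c|c|c|c}
\text{curve}&\mu&\delta&\text{orbit of }j&\text{signature}&\text{cusp on}&\text{order}\\\hline
F_1&1&1&\text{a point}&(2,3,\infty)&C_1&1\\
F_4&1&2&\Sigma&(3,3,\infty)&C_1&2\\
F_9^\pm&\varpi&\varpi&\pm1&(2,6,\infty)&C_1&3\\
F_{36}^\pm&\varpi&2\varpi&(\varpi\Sigma,\pm1)&(6,6,\infty)&C_1&6\\
F_3&\varpi&1&\text{a point}&(2,6,\infty)&C_\varpi&1\\
F_{12}&\varpi&2&\varpi\Sigma&(6,6,\infty)&C_\varpi&2\\
F_{27}^\pm&\varpi&3&\pm1+\varpi\oo&(2,3,6,\infty)&C_\varpi&3
\end{array}
\]
The signatures, and genus $0$, follow from Riemann--Hurwitz and three observations.
\begin{itemize}
\item Modulo $2$, both $T$ and $W$ exchange the two points of $\mu\Sigma$.
\item Modulo $\varpi$, both generators of $\Phi_\varpi$ fix $1$ and $-1$, because $\varepsilon\equiv-1$.
\item Modulo $3$, write $j=\pm1+k\varpi$ with $k\in\F_3$. Then $T$ acts as $k\mapsto k+1$, and $W$ as $k\mapsto c-k$ for a constant $c$. So $W$ and $TW$ act as transpositions.
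\end{itemize}
Each of these groups has a single cusp. The ten cusps map to different points of $Z$: different rows are separated by the last two columns, and a change of sign negates the $3$-primary part of $x$. Hence the ten curves are distinct.

\medskip\noindent\textbf{Contractions.}
By Lemma \ref{degree}, the eight curves other than $F_{27}^\pm$ are $(-1)$-curves. We contract in three steps, following the method of \cite{HV,HZ}.
\begin{enumerate}
\item Contract these eight curves. Six of them meet $C_1$, and two meet $C_\varpi$.
\item Each of $F_1,F_9^+,F_9^-,F_3$ met an elliptic divisor of self-intersection $-2$. By (S1) these four divisors are distinct, and they are now disjoint $(-1)$-curves. Contract them. Three of them meet $C_1$, and one meets $C_\varpi$.
\item The curve $F_1$ also met an elliptic divisor $E^*$ of self-intersection $-3$. It now has negative degree, and $E^*\cdot C_1\ge2$. Contract it.
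\end{enumerate}
Call the result $Z^0$, and keep the names of the surviving curves. On $Z^0$ the curve $C_1$ is singular, and
\begin{equation}\label{degs}
K_{Z^0}\cdot C_1\le b_1-2-(6+3+2)=b_1-13,\qquad K_{Z^0}\cdot C_\varpi\le0.
\end{equation}
Being singular, $C_1$ is not contracted in $S$.

\begin{proposition}\label{P141}
For $D=141$, the curve $C$ is a cuspidal fibre of a genus $1$ fibration $S\to\PP^1_\Q$. The two cusp divisors adjacent to $C_1$ are sections that meet $C$ in different points.
\end{proposition}

\begin{proof}
By \eqref{degs} we have $0\le K_S\cdot C\le K_{Z^0}\cdot C_1\le0$. So the intersection numbers with $C_1$ in the three steps are exactly those counted, and $Z^0\to S$ is an isomorphism near $C_1$. It follows that $C$ has one ordinary cusp and that $C^2=-13+6+3+4=0$.

By the Hodge index theorem, $S$ is not of general type. As $q=0$ and $p_g>0$, it is a K3 surface or honestly elliptic. In either case $|C|$ is a genus $1$ pencil, since a cuspidal fibre is never multiple. The pencil is defined over $\Q$ because $C$ is. The two neighbours of $C_1$ miss every curve contracted by $Z\to Z^0$. So each still meets $C$ once, transversally, and they do so at different points.
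\end{proof}

\begin{proposition}\label{P213}
For $D=213$, the surface $S$ is honestly elliptic and $0<K_S\cdot C\le2$.
\end{proposition}

\begin{proof}
We work on $Z^0$. By \eqref{degs}, $C_1$ has degree at most $2$. It is singular, so $C_1^2\ge-2$ by adjunction. Also $C_1\cdot C_\varpi\ge2$, because the cusp cycle has length $2$.

Let $E',E''$ be the elliptic divisors met by $F_4$ at its points of order $3$. They have degree $1$ on $Z$. Neither is $E^*$, for otherwise $E^*$ would have degree at most $-2$ before step (3). They are distinct, for otherwise contracting $F_4$ would produce a singular curve of negative degree. On $Z^0$ they have degree at most $0$, and $C_1,E',E''$ pass through a common point.

The curves $F_{27}^\pm$ have degree at most $0$ by Lemma \ref{degree}. Suppose that $F_{27}^+$ had negative degree on $Z^0$. We could then contract $F_{27}^+$, $C_\varpi$ and $F_{27}^-$ in turn. Each of the last two contractions would lower the degree of $C_1$ by at least $2$, contradicting (S1). So $F_{27}^+$ has degree $0$ on both $Z$ and $Z^0$, and it meets no contracted curve. By the equality case of Lemma \ref{degree}, it meets an elliptic divisor $E$ of self-intersection $-2$ on $Z$. This divisor survives in $Z^0$.

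The six distinct curves $E',E'',C_\varpi,F_{27}^+,F_{27}^-,E$ all have degree at most $0$. So they have self-intersection at least $-2$, and they are orthogonal to the pull-back $N$ of $K_S$. Put
\[
M=C_1+E'+E''+2C_\varpi+F_{27}^++F_{27}^-+\tfrac12E.
\]
Then $N\cdot M=K_S\cdot C\le2$. Listing the square terms first, we find
\[
M^2\ge-\bigl(2+2+2+8+2+2+\tfrac12\bigr)+(6+8+8+1)=\tfrac92.
\]
The four cross terms come from the triple $C_1,E',E''$, from $C_1\cdot C_\varpi$, from $C_\varpi\cdot F_{27}^\pm$, and from $F_{27}^+\cdot E$.

The Hodge index theorem gives $\frac92N^2\le(N\cdot M)^2\le4$. Hence the integer $N^2$ is $0$. Since $p_g\ge2$, the surface $S$ is honestly elliptic and $N$ is not numerically trivial. A second application of the index theorem gives $N\cdot M\ne0$.
\end{proof}

\subsection{The discriminants $53,61,73,93$}

We recall the following from \cite{HV,HZ} and \cite[Ch.~V, VII]{vdG}. For these $D$, the surface $Z$ is a blown-up honestly elliptic surface with $p_g=2$. It satisfies
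\[
K_Z^2=4\zeta_K(-1)-\sum_A(b_A-2)-\tfrac13a_3^+,
\]
where $a_3^+$ counts the elliptic points with rotation factors $(\zeta_3,\zeta_3)$. The components of the Hirzebruch--Zagier curves $F_m$ are $(-1)$-curves for $m\le4$, and also for $m=9$ if $3\mid D$. Once they are contracted, one can contract two elliptic divisors for each component of $F_1$, as in steps (2) and (3), and one for each component of $F_2$. The numbers are as follows.
\[
\begin{array}{c|c|c|c|c|c|c|c}
D&\zeta_K(-1)&\sum(b_A-2)&a_3^+&K_Z^2&\text{components}&\text{contractions}&b_1\\\hline
53&7/6&7&5&-4&F_1,F_4&4&9\\
61&11/6&11&4&-5&F_1,F_3,F_4&5&9\\
73&11/3&21&2&-7&F_1,F_2,F_3,F_4&7&9\\
93&3&18&12&-10&F_1,F_4,F_9\text{ (two each)}&10&11
\end{array}
\]

\begin{proposition}\label{Pclass}
For these four discriminants, $C$ is singular and $K_S\cdot C=2$.
\end{proposition}

\begin{proof}
The contractions give a surface with $K^2=0$, which must be $S$. A branch of $F_m$ through a node of the cycle on $C_1$ has $m\ge b_1+2>9$. Away from the nodes, $F_m$ meets $C_1$ only if $m=n^2$, and then transversally at the $\varphi(n)$ points of order $n$ \cite[Ch.~V]{vdG}.

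So $F_1$ and its two elliptic divisors lower the degree of $C_1$ by $1+1+2$ and create a cusp. The curve $F_4$ lowers it by $1$. For $D=93$, the curve $F_9$ lowers it by a further $2$. The resulting degree is $7-5=2$, or $9-7=2$ for $D=93$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fibr}]
For $D=141$, combine Proposition \ref{P141} with Lemma \ref{rank}(i).

In the other cases $S$ is honestly elliptic with $p_g\ge2$ and $q=0$. Its genus $1$ fibration is pluricanonical, hence defined over $\Q$. Let $F$ be a fibre. The canonical bundle formula gives $K_S\equiv cF$ with $c\ge p_g-1\ge1$. By Propositions \ref{P213} and \ref{Pclass}, we get $0<F\cdot C\le2$. Since $C$ is singular, $F\cdot C=2$. Now apply Lemma \ref{rank}(ii).
\end{proof}

\section{Local systems for two quartic fields}\label{Squartic}

This section proves Theorem \ref{quartic}. In both cases $p\ge7$.

\subsection{The case $p\equiv\pm7\pmod{16}$}

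Here $\sqrt2\in\F_p$, and $2\pm\sqrt2$ are non-squares in $\F_p$.

Let $\mathcal V$ be an \'etale $\F_p$-local system of rank $n\ge2$ on $\mathbb A^1_\Q\setminus\{e_1,e_2,e_3\}$. Assume that its monodromy tuple $(A_1,A_2,A_3,A_\infty)$, with product $1$, is absolutely irreducible. Its \emph{middle convolution} $\MC(\mathcal V)$ is the local system on the same $\Q$-curve with stalks
\[
H^1\bigl(\PP^1_{\bar\Q},\,j_*(\mathcal V\otimes\mathcal K_t)\bigr).
\]
Here $\mathcal K_t$ is the quadratic character of $\sqrt{t-x}$, and $j$ is the inclusion of the open curve. We use the following properties \cite{Ka,DR,Det}.
\begin{enumerate}
\item[(a)] The tuple of $\MC(\mathcal V)$ is absolutely irreducible, of rank
\[
\textstyle\sum_{i=1}^3\rk(A_i-1)+\rk(A_\infty+1)-n.
\]
\item[(b)] At $e_i$, the Jordan blocks $J(1,m)$ and $J(-1,m)$ become $J(-1,m-1)$ and $J(1,m+1)$, and any additional blocks are $J(1,1)$. At $\infty$ they become $J(-1,m+1)$ and $J(1,m-1)$, and any additional blocks are $J(-1,1)$.
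\item[(c)] By Poincar\'e duality, a perfect symmetric or alternating pairing on $\mathcal V$ with values in $\F_p(-w)$ induces one of the opposite symmetry on $\MC(\mathcal V)$, with values in $\F_p(-w-1)$.
\item[(d)] The number $\tau=\tr\bigl((A_1-1)(A_2-1)\bigr)$ changes sign.
\end{enumerate}
Property (d) is read off from the block matrices $B_i$ of \cite{DR}. The matrix $B_i-1$ is supported in the $i$-th block row. Its block in column $j\ne i$ is $\pm(A_j-1)$, with opposite signs for $j<i$ and $j>i$. Moreover, $(B_1-1)(B_2-1)$ vanishes on the subspace that is factored out to form $\MC$.

\medskip\noindent\textbf{The dihedral cover.}
Take an elliptic curve $E_1/\Q$ with torsion subgroup $\langle P\rangle\times\langle T\rangle\cong\Z/8\times\Z/2$, for instance $y^2=x(x+81)(x+256)$. Put
\[
E_0=E_1/\langle T\rangle,\qquad E=E_1/\langle P,T\rangle\cong E_1/\langle2P\rangle.
\]
The kernel of $E_0\to E$ is the constant group $\Z/8$. The $2$-torsion of $E_1/\langle2P\rangle$ is generated by the images of $P$ and $T$, so it is rational. Thus $E_0\to E/{\pm1}=\PP^1_\Q$ is a cover with dihedral group of order $16$, branched at four rational points $e_1,e_2,e_3,\infty$.

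The local monodromies $s_1,s_2,s_3$ are reflections that generate the group, so they are not all conjugate. Number the points so that $s_1$ and $s_2$ are not conjugate. Then $s_1s_2$ has order $8$. A faithful two-dimensional representation over $\F_p$ gives an orthogonal local system $\mathcal V$ with $\tau=2+\tr(s_1s_2)=2\pm\sqrt2$.

\medskip\noindent\textbf{Two convolutions.}
By (a) and (b), $\MC(\mathcal V)$ has rank $2$, with monodromy $J(1,2)$ at each $e_i$ and $J(-1,2)$ at $\infty$. Twist it by the character of $\sqrt{x-e_3}$, apply $\MC$ again, and tensor with $\F_p(1)$. The result is an orthogonal local system $\mathcal W$ of rank $4$ over $\Q$. Its tuple is irreducible and has the form
\[
(r_1,\ r_2,\ u_3,\ -u_\infty),
\]
where $r_1,r_2$ are reflections and $u_3,u_\infty$ are unipotent of order $p$.

Let $r_i$ be the reflection in $v_i$. Applying (d) twice gives
\[
\frac{4\langle v_1,v_2\rangle^2}{\langle v_1,v_1\rangle\langle v_2,v_2\rangle}=2\pm\sqrt2.
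\]
So $r_1r_2$ has non-square spinor norm. Elements of odd order have trivial spinor norm, so the product relation shows that $-1$ has non-square spinor norm. That spinor norm is the discriminant of the form. The form is therefore non-split, and its special orthogonal group is $\{\pm1\}\times\Omega_4^-(\F_p)$, where $\Omega_4^-(\F_p)\cong G_p$.

The elements of order $p$ in the geometric monodromy group generate a non-trivial normal subgroup $H$, contained in $G_p$. By irreducibility, $H$ fixes no non-zero vector. The four-dimensional representation of $G_p$ is the space of binary Hermitian forms. Both $p$-subgroups and conjugates of $\PSL_2(\F_p)$ have fixed vectors there. So $H=G_p$ by Dickson's theorem.

The quadratic character $\det\mathcal W$ is ramified exactly at $e_1$ and $e_2$. It becomes trivial on a conic $y^2=c(x-e_1)(x-e_2)$, which has rational points and so is $\PP^1_\Q$. On this conic, $\mathcal W$ modulo $\pm1$ defines a $G_p$-cover over $\Q$. \qed

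\subsection{The case $p\equiv\pm9\pmod{20}$}

Put $\F=\F_{p^2}$ and fix a surjection $\Z[\zeta_{20}]\to\F$. Every $20$th root of unity is a square in $\F$, since $40\mid p^2-1$. If $\xi\in\F$ has order $20$, then $\xi+\xi^{-1}\notin\F_p$.

\medskip\noindent\textbf{The elliptic curve.}
Let $k=\Q(t)$ and $b=(t^2-3)/4$. The curve
\[
E_0:\ y^2+(1-b)xy-by=x^3-bx^2
\]
has non-constant $j$-invariant and discriminant $b^5(b^2-11b-1)$. The point $(0,0)$ has order $5$. The point $P_0=(-1,(1+it)/2)$ is defined over $k(i)$, and its conjugate is $-P_0\ne P_0$. At $t=0$ the curve has good reduction and $2P_0$ reduces to zero. Hence $P_0$ has infinite order.

Let $E=E_0/\langle(0,0)\rangle$, and let $E'$ be its quadratic twist by $k(i)$. Then $E'/k$ is non-constant of positive rank. By Proposition \ref{spec}, it suffices to construct a $G_p$-cover of $E'$ over $k$.

\medskip\noindent\textbf{The representation.}
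The isogeny $E_0\to E$ defines a character $\psi$ of $\pi_1(E)$ of order $5$. Let $L=k(i)(E)$, and let $Q\in E(L)$ be the generic point. Choose a function $f$ on $E_L$ with divisor $(4Q)+3(O)-4(Q)$. On $U=E_L\setminus\{O,4Q\}$, the root $\sqrt[4]f$ defines a character $\kappa$ of order $4$. We regard $\chi=\kappa\psi$ as taking values in $\Z[\zeta_{20}]^\times$. Its monodromies at the two punctures are $\zeta_4$ and $\zeta_4^{-1}$. Since $U$ has Euler characteristic $-2$, the space
\[
V=H^1_c(U_{\bar L},\F(\chi))=H^1(U_{\bar L},\F(\chi))
\]
has dimension $2$. Let $\rho:\Gal_L\to\PGL_2(\F)$ be the projective representation on $V$. It does not depend on the choice of $f$.

\medskip\noindent\textbf{Geometric monodromy.}
Embed $\bar k$ in $\C$ and let $Q$ vary in $E(\C)\setminus E[4]$. The space $V$ is the reduction of the homology group $H_1(U,\chi)$ over $\Z[\zeta_{20}]$, which carries a non-degenerate skew-Hermitian intersection form. Monodromy preserves this form. So each determinant is a unit whose conjugates all have absolute value $1$, that is, a $20$th root of unity. The geometric image of $\rho$ therefore lies in $G_p$.

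Let $\gamma$ be an embedded arc from $P=4Q$ to $O$, and let $\delta$ be the boundary of a thin disc around $\gamma$. Then $\chi(\delta)=1$, so $\delta$ defines a class in $H_1(U,\chi)$. Move $P$ along $\gamma$, once around $O$, and back. This loop is contractible in $E$, so it lifts to a loop for $Q$. It acts on $U$ as the Dehn twist along $\delta$. Up to a scalar, it acts on homology as the transvection $T_\delta:v\mapsto v+\langle v,\delta\rangle\delta$.

Choose a second arc $\gamma'$ such that $\gamma\cup\gamma'$ is a simple closed curve on which $\psi\ne1$. The corresponding curve $\delta'$ meets $\delta$ in four points, two near each puncture. The points of each pair have opposite signs and bound a bigon containing the puncture. So each pair contributes $1-\zeta_4$, times a root of unity, to $\langle\delta,\delta'\rangle$.

Let $a$ be a loop that runs from one pair to the other along $\delta$ and returns along $\delta'$. It is homotopic in $E$ to $\gamma\cup\gamma'$. The ratio of the two contributions is $\chi(a)^{\pm1}$ times a power of $\zeta_4$ that depends only on the arcs. Orienting $a$ suitably, we get
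\[
\langle\delta,\delta'\rangle=u(1-\zeta_4)(1-\xi),\qquad \xi=\zeta_4^c\,\kappa(a)\psi(a),
\]
with $u$ a root of unity. Consequently
\[
\tr(T_\delta T_{\delta'})=2-|\langle\delta,\delta'\rangle|^2=2-2(2-\xi-\xi^{-1}).
\]
Since $\psi(a)\ne1$, this trace is not $2$ in $\F$. So every $T_\delta$ has order $p$ on $V$. In particular, the inertia group of $\rho$ at $Q=O$ has order $p$.

Now keep $P$ and the arcs fixed, and translate $Q$ by the points of $E[4]$. This multiplies $\kappa$ by all the characters of $\pi_1(E(\C))$ of order dividing $4$. So we may choose the base point $Q$ such that $\xi$ has order $20$. The trace then lies outside $\F_p$. By Dickson's theorem, the geometric image of $\rho$ is exactly $G_p$.

\medskip\noindent\textbf{Descent.}
Let $\sigma$ be the involution of $L/k$ with $i\mapsto-i$ and $Q\mapsto-Q$. Its fixed field is $k(E')$. The composite of $\sigma$ with $-1$ on the curve $E$ preserves $U$, and preserves $f$ up to a constant. It inverts $\psi$. It also inverts $\kappa$ up to a character of $\Gal_L$, because $\sigma(i)=-i$.

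By Poincar\'e duality, the conjugate of $V$ by $\sigma$ is thus a character twist of the dual of $V$. As $\dim V=2$, it is a character twist of $V$ itself. The centraliser of $G_p$ in $\PGL_2(\F)$ is trivial, so $\rho$ extends uniquely to a homomorphism $\Gal_{k(E')}\to\PGL_2(\F)$.

It remains to show that the image is still $G_p$. The origin of $E'$ is a $k$-point. So $\Gal_{k(E')}$ is generated by the geometric subgroup and a decomposition group at the origin. That decomposition group acts on the inertia group of order $p$ through the cyclotomic character. Its image therefore consists of triangular matrices whose diagonal entries have ratio in $\F_p^\times\subset\F^{\times2}$. Such matrices lie in $G_p$, and we obtain the required $G_p$-cover of $E'$. \qed

\section{Proof of the main theorem}\label{Smain}

\begin{proof}[Proof of Theorem \ref{main}]
By \cite[Theorem 1]{DG} we may assume that \eqref{DGcond} fails. Then $p>5$, and $2,3,5$ are squares modulo $p$. By Theorem \ref{quartic} we may further assume that $p\equiv\pm1$ modulo $16$ and modulo $20$. Also $p\equiv\pm1\pmod{12}$, and the three signs agree modulo $4$. Hence $p\equiv\pm1\pmod{240}$.

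The hypothesis now gives $\ell\in\{31,47,53,61,71,73\}$ with $\leg\ell p=-1$. Put $D=\ell$ if $\ell\equiv1\pmod4$, and $D=3\ell$ otherwise. Then $D$ is one of our six discriminants, and $p$ is inert in $\Q(\sqrt D)$.

Let $S\to B$ be the fibration of Theorem \ref{fibr}, and let $M/\Q(S)$ be the $G_p$-extension of Proposition \ref{cover}. The intersection of $M$ with the compositum $\overline{\Q(B)}\,\Q(S)$ is Galois over $\Q(S)$. As $G_p$ is simple, this intersection is $\Q(S)$ or $M$. It is not $M$, because $M$ is ramified along a horizontal cusp divisor. So $M$ defines a geometrically integral cover of the generic fibre.

After the base change of Theorem \ref{fibr}, we have a $G_p$-cover of a non-constant elliptic curve of positive rank over $\Q(t)$. Proposition \ref{spec} completes the proof.
\end{proof}

\end{document}
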